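\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Fav}{\operatorname{Fav}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Buffon needles and three-colorings]{Buffon needles, the Sierpinski gasket, and three-colorings of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the estimate $Ce^{-c\sqrt{\log\log n}}$ of Bond and Volberg for the Buffon needle probability of the $n$th generation of the one-dimensional Sierpinski gasket. The proof yields the better bound $C(\log n)^{-1/7}$. Fourier and complex analysis are replaced by the rigidity of three-colorings of the triangular lattice.
\end{abstract}
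\maketitle

\section{{\bf Introduction}}\label{sec:intro}

The one-dimensional Sierpinski gasket $\G$ is the attractor of the maps $z\mapsto (z+\omega_j)/3$, where $\omega_1,\omega_2,\omega_3\in\R^2$ are unit vectors with sum zero. By a theorem of Besicovitch, almost all of its projections have length zero. The Buffon needle problem asks for a quantitative form of this fact. Let $\G_0$ be the closed unit disc, and put
$$
\G_{n+1}:=\bigcup_{j=1}^3\frac{\omega_j+\G_n}{3},\qquad
\Fav(\G_n):=\frac1\pi\int_0^\pi|p_\theta(\G_n)|\,d\theta,
$$
where $p_\theta(z):=\langle z,(\cos\theta,\sin\theta)\rangle$. How fast does the Favard length $\Fav(\G_n)$ tend to zero? The set $\G_n$ consists of $3^n$ discs of radius $3^{-n}$ and contains the usual $n$th generation of triangles. The disc model of \cite{BV1} is $3\G_{n+1}$, so the choice of model affects only the constants below.

The first upper bounds in this subject are due to Peres and Solomyak \cite{PS}; Tao \cite{T} treated general sets. Nazarov, Peres and Volberg \cite{NPV} proved a power law for the four-corner Cantor set, for which Marshall and Uriarte-Tuero \cite{MU} have now matched the lower bound of \cite{BaV} up to logarithms. Bond and Volberg \cite{BV1} adapted the method of \cite{NPV} to the gasket and obtained
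\begin{equation}\label{BV}
\Fav(\G_n)\le Ce^{-c\sqrt{\log\log n}}.
\end{equation}
They later improved this to a power law \cite{BV2,BV3,BV4}. The shortest route to \eqref{BV} that we know in the literature is the one sketched in \cite{BV3} and \cite[Section 2]{BV4}. It combines two combinatorial theorems on stacks of discs, Salem's trick, a Carleson-type embedding lemma, and an estimate over the set of small values of a trigonometric product. Our proof needs none of these and quotes no result from the papers above. It does not reach the power law.

Here is the idea. Suppose that a projection hardly shrinks between generations $n$ and $3n$. Then it is almost exactly tiled by small copies of itself, and each copy has an address written with the digits $1,2,3$. Color a point by the $k$th digit of the copy containing it. Along a projected triangular lattice, neighboring points must get different colors, and this forces the coloring to be periodic. Unless the direction is close to a rational one, periodicity of the digits produces a tall stack of discs near most points of the projection. So the projection was short to begin with.

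The link with periodic tilings is due to Kenyon \cite{K}, who used it to show that the irrational projections of $\G$ have length zero; see also Lagarias and Wang \cite{LW}. Our argument can be seen as a finite version of his, with an explicit coloring argument as the source of periodicity. Tilings were first applied to Favard length estimates by {\L}aba and Zhai \cite{LZ}, in one special direction and as an input to the Fourier method. Counting stacks is common to \cite{PS} and \cite{NPV}, and pigeonholing over scales is a main device of \cite{T}. The rigidity of three-colorings of the triangular lattice is folklore.

Section \ref{sec:measure} proves the following theorem, apart from two short lemmas which are proved in Sections \ref{sec:comb} and \ref{sec:standard}. The letter $C$ denotes absolute constants.

\begin{theorem}\label{main}
For all $n\ge2$,
$$
\Fav(\G_n)\le C(\log n)^{-1/7}.
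$$
\end{theorem}

Since $\log\log n\ge\sqrt{\log\log n}$ for $n\ge16$, this gives \eqref{BV} with $c=1/7$.

\section{{\bf The measure-theoretic part}}\label{sec:measure}

\subsection{An approximate tiling}
Fix $\theta$, and write
$$
p:=p_\theta,\qquad A_n:=p(\G_n)\subset[-1,1],\qquad L_n:=|A_n|.
$$
A disc of $\G_{n+1}$ remains inside its parent in $\G_n$ when its radius is doubled. Thus the sets $A_n$ decrease, and they do so with room to spare:
\begin{equation}\label{room}
A_{n+1}+[-3^{-n-1},3^{-n-1}]\subset A_n.
\end{equation}

Fix $n\ge1$. To each word $w=(w_0,\dots,w_{2n-1})\in\{1,2,3\}^{2n}$ attach the {\bf tile}
$$
T_w:=A_n+\sum_{k=0}^{2n-1}3^kp(\omega_{w_k}).
$$
We call $w$ its {\bf address}. Tiles with different addresses are counted as different, even if they coincide as sets. By self-similarity, the union of the tiles is $U:=9^nA_{3n}$. Put $V:=9^nA_n$. Since $A_{3n}\subset A_{n+1}$, \eqref{room} gives
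\begin{equation}\label{UV}
U+[-3^{n-1},3^{n-1}]\subset V.
\end{equation}

Let $B$ be the set of points of $V$ which do not lie in exactly one tile. The points of $V$ in no tile have measure $|V|-|U|$. The points in two or more tiles have measure at most $\sum_w|T_w|-|U|$, and $\sum_w|T_w|=9^nL_n=|V|$. Hence
\begin{equation}\label{B}
|B|\le 2\cdot9^n\,(L_n-L_{3n}).
\end{equation}

Let $\Lambda:=\Z\omega_1+\Z\omega_2$; note that $\omega_3\in\Lambda$. The next lemma says that the digits are periodic wherever the tiling is exact. It is proved in Section \ref{sec:comb}.

\begin{lemma}\label{periodic}
Let $x\in\R$ and $\rho>0$. Suppose that for every $\lambda\in\Lambda$ with $|\lambda|\le\rho$ the point $x+p(\lambda)$ lies in exactly one tile $T_w$, and put $c_k(\lambda):=w_k$. Then for $0\le k<2n$ and $j=1,2,3$,
$$
c_k(\lambda+3^{k+1}\omega_j)=c_k(\lambda)\qquad\text{whenever }\lambda\in\Lambda,\ |\lambda|\le\rho-5\cdot3^k.
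$$
\end{lemma}

\subsection{The estimate in one direction}
The directions to be discarded are
$$
E_R:=\{\theta\in[0,\pi):\ |p_\theta(\mu)|\le 2R^{-2}\ \text{ for some }\mu\in\Lambda\text{ with }0<|\mu|\le2R\}.
$$

\begin{prop}\label{onedir}
Let $R\ge3$ be a power of $3$ with $9R^3\le3^n$. If $\theta\notin E_R$, then
$$
L_{3n}\le\frac6R+CR^6\,(L_n-L_{3n}).
$$
\end{prop}

\begin{proof}
Put $\rho:=3R^3\le3^{n-1}$, and define $r<n$ by $3^r=R^2$. Call $x\in U$ {\bf good} if $x+p(\lambda)\notin B$ for all $\lambda\in\Lambda$ with $|\lambda|\le\rho$. The other points of $U$ are covered by at most $CR^6$ translates of $B$. By \eqref{B}, their measure is at most $CR^6\,9^n(L_n-L_{3n})$. As $|U|=9^nL_{3n}$, it remains to show that the good points have measure at most $6\cdot9^n/R$.

Let $x$ be good. By \eqref{UV}, the points $x+p(\lambda)$ with $\lambda\in\Lambda$, $|\lambda|\le\rho$, lie in $V\setminus B$. So Lemma \ref{periodic} applies. Consider the $R^2$ lattice points
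$$
\Gamma:=\{R^2(a\omega_1+b\omega_2):\ a,b=0,1,\dots,R-1\}.
$$
If $k<r$, then $3^{k+1}$ divides $R^2$. Each point of $\Gamma$ can therefore be reached from $0$ by steps $3^{k+1}\omega_1$ and $3^{k+1}\omega_2$, without leaving the disc of radius $2R^3\le\rho-5\cdot3^k$. By the lemma, the digits $c_0,\dots,c_{r-1}$ are constant on $\Gamma$.

On the other hand, since $\theta\notin E_R$, the points $x+p(\lambda)$, $\lambda\in\Gamma$, are at mutual distances greater than $2$. Tiles have diameter at most $2$, so these points lie in $R^2$ different tiles. The addresses of these tiles agree in the digits $w_0,\dots,w_{r-1}$. Hence they have $R^2$ different endings $v=(w_r,\dots,w_{2n-1})$.

For any ending $v$, put $y_v:=\sum_{k=r}^{2n-1}3^kp(\omega_{w_k})$. If $\lambda\in\Gamma$ and $x+p(\lambda)$ lies in a tile with ending $v$, then
$$
|x-y_v|\le|\lambda|+1+\sum_{k<r}3^k\le2R^3+1+R^2\le\rho.
$$
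So every good point lies in at least $R^2$ of the intervals $[y_v-\rho,y_v+\rho]$, indexed by $v\in\{1,2,3\}^{2n-r}$. There are $9^n/R^2$ such intervals, of total length $6R\cdot9^n$. Thus the good points have measure at most $6R\cdot 9^n/R^2$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $F_n:=\Fav(\G_n)$. In every direction $L_{3n}\le L_n\le2$, and $|E_R|\le C/R$ by Lemma \ref{directions} below. Integrating Proposition \ref{onedir} in $\theta$, we get, for $R$ and $n$ as there,
\begin{equation}\label{step}
F_{3n}\le\frac CR+CR^6\,(F_n-F_{3n}).
\end{equation}

It is enough to bound $F_N$ for large $N$. Let $J:=\lfloor\log_9N\rfloor$, and let $R\ge3$ be the largest power of $3$ with $R^7\le J$. The $J$ differences
$$
F_n-F_{3n},\qquad n=3^J,\,3^{J+1},\,\dots,\,3^{2J-1},
$$
have sum at most $2$, so one of them is at most $2/J\le2R^{-7}$. For this $n$ we have $3n\le N$ and $9R^3\le R^7\le J\le3^n$. Now \eqref{step} gives
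$$
F_N\le F_{3n}\le\frac CR\le C(\log N)^{-1/7}.
$$
The theorem is proved. \qed

\section{{\bf The combinatorial part}}\label{sec:comb}

\begin{proof}[Proof of Lemma \ref{periodic}]
Fix $k$ and $\lambda$. Write $e_j:=3^k\omega_j$, and call $c_k(\mu)$ the color of $\mu$. Say that $\mu,\mu'\in\Lambda$ are {\bf neighbors} if $\mu+e_s=\mu'+e_t$ for some $s\ne t$. We claim that neighbors $\mu,\mu'$ within distance $3^{k+1}$ of $\lambda$ have different colors.

Suppose that both have color $u$, and let
$$
\nu:=\mu+e_s-e_u=\mu'+e_t-e_u.
$$
Then $|\nu|\le|\lambda|+5\cdot3^k\le\rho$. Take the tile containing $x+p(\mu)$, and replace the digit $w_k=u$ of its address by $s$. This translates the tile by $p(e_s-e_u)$. We obtain a tile which contains $x+p(\nu)$ and has $w_k=s$. Starting from $\mu'$ instead, we obtain a tile which contains $x+p(\nu)$ and has $w_k=t$. So $x+p(\nu)$ lies in two tiles, contrary to the hypothesis. The claim follows.

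Now let $\{j,s,t\}=\{1,2,3\}$, and consider the rhombus with vertices
$$
\lambda,\qquad\lambda+e_j-e_s,\qquad\lambda+e_j-e_t,\qquad\lambda+2e_j-e_s-e_t=\lambda+3e_j.
$$
The two middle points are neighbors of each other, so they use up two colors. The first and the last point are each a neighbor of both middle points. Therefore both have the third color.
\end{proof}

\section{{\bf A standard lemma}}\label{sec:standard}

\begin{lemma}\label{directions}
For $R\ge1$ we have $|E_R|\le C/R$.
\end{lemma}

\begin{proof}
For $\mu\ne0$ and $\delta>0$, the set $\{\theta\in[0,\pi):|p_\theta(\mu)|\le\delta\}$ has measure at most $\pi\delta/|\mu|$. For each integer $q\ge1$ there are at most $Cq$ points of $\Lambda$ with $q\le|\mu|<q+1$, and there are none with $0<|\mu|<1$. Hence
$$
|E_R|\le\frac{2\pi}{R^2}\sum_{\mu\in\Lambda,\ 0<|\mu|\le2R}\frac1{|\mu|}\le\frac CR.\qedhere
$$
\end{proof}

\section{{\bf Discussion}}\label{sec:discussion}

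We have not tried to optimize the exponent $1/7$. The logarithm has a more basic cause. To use \eqref{room}, we need the tiles to be short compared with the margin in \eqref{UV}. This forces us to compare generation $n$ with a generation beyond $2n$, and only about $\log N$ such comparisons fit below $N$. For the power law of \cite{BV2,BV3,BV4} one still has to turn to the Fourier method.

The shape of the gasket enters through the last paragraph of Section \ref{sec:comb}, where two colors determine the third. This step plays the part taken by the zeros of $1+e^{ix}+e^{iy}$ in the Fourier method. It is special to three similarities, and we make no claim about other self-similar sets.

\end{document}
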